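\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Extreme paths in oriented percolation,\\ one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andjel and Gray on the stochastic
monotonicity of leftmost and rightmost open paths in two dimensional oriented
percolation. An induction which conditions on a single edge shows that the two
extreme paths are positively associated, given that they exist, and the theorem
follows at once. The method also covers finite range site percolation and
arbitrary dependence between the two edges leaving a site.
\end{abstract}

\section{Introduction}\label{sec:intro}

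The purpose of this note is to give a simple proof of a monotonicity property
of extreme open paths. Gray \cite{G} stated it for the contact process, and
Andjel and Gray \cite{AG} proved it for oriented percolation. As shown in
\cite[Section 6]{AG}, it implies a conditional correlation inequality, and also
that the probability of joining two sites on given levels is nonincreasing in
their horizontal distance.

We use the notation of \cite{AG}. The set of sites is
\[
\Lambda=\{(x,y)\in\Z^2 : y\geq 0,\ x+y \mbox{ even}\},
\]
and $L_k$ is the set of sites with second coordinate $k$. Two oriented edges
leave the site $(x,y)$, ending at $(x-1,y+1)$ and $(x+1,y+1)$. Each edge is
open with probability $p\in(0,1)$, independently of the others.

Let $0\leq m<n$ and let $A\subset L_m$ and $B\subset L_n$ be finite. We write
$\Gamma(A,B)$ for the finite set of oriented paths from a site of $A$ to a site
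of $B$, and $(\pi(j),j)$ for the site at which a path $\pi$ meets $L_j$. We say
that $\pi$ is to the left of $\pi'$, and write $\pi\leq\pi'$, when
$\pi(j)\leq\pi'(j)$ for $m\leq j\leq n$. For probability measures $M,M'$ on a
finite partially ordered set, $M\leq M'$ means that $M(f)\leq M'(f)$ for all
increasing $f$. Here $M(f)$ is the integral of $f$, and ``increasing'' is
always meant in the weak sense.

For $\Lambda'\subset\Lambda$, let $\Gamma_{\Lambda'}(A,B)$ consist of the paths
in $\Gamma(A,B)$ whose sites all lie in $\Lambda'$. Suppose that this set is
nonempty, and condition on the event that one of its paths is open, that is,
has only open edges. Among its open paths there are then a leftmost and a
rightmost one (see Lemma \ref{l1}). Their conditional laws are called
$\mu_{\Lambda'}(A,B)$ and $\nu_{\Lambda'}(A,B)$ respectively, and we drop the
subscript when $\Lambda'=\Lambda$. Finally, the regions strictly to the left
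and strictly to the right of a set $G\subset\Lambda$ are
\begin{align*}
\ell(G)&=\{(x,y)\in\Lambda : x<x' \mbox{ whenever } (x',y)\in G\},\\
r(G)&=\{(x,y)\in\Lambda : x>x' \mbox{ whenever } (x',y)\in G\}.
\end{align*}

The result to be proved is Theorem 1.1 of \cite{AG}:

\begin{theorem}\label{t1}
Let $0\leq m<n$, let $A\subset L_m$ and $B\subset L_n$ be finite, and let
$G\subset\Lambda$. If $\Gamma_{\ell(G)}(A,B)\neq\emptyset$, then
\[
\mu_{\ell(G)}(A,B)\leq\mu(A,B)\quad\mbox{and}\quad
\nu_{\ell(G)}(A,B)\leq\nu(A,B).
\]
If $\Gamma_{r(G)}(A,B)\neq\emptyset$, then
\[
\mu_{r(G)}(A,B)\geq\mu(A,B)\quad\mbox{and}\quad
\nu_{r(G)}(A,B)\geq\nu(A,B).
\]
\end{theorem}

There are two proofs in \cite{AG}. The first is an induction on $n-m$, with
further inductions along a boundary path and along a level nested inside it.
The second, which is shorter, uses a Markov chain of van den Berg,
H\"aggstr\"om and Kahn \cite{BHK}. One finds the conditional law of the edges
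on one side of an extreme path, deduces that resampling on alternate sides
preserves the conditioned measure, couples two such chains on different graphs
so that their extreme paths stay ordered, and lets time tend to infinity.

The proof below involves no dynamics and no conditioning on a random path or
cluster, and it quotes no correlation inequality. It rests on one remark. If
some edges on the left are deleted, then an open path survives exactly when the
rightmost open path is far enough to the right. So if the extreme paths are
positively associated, the deletion moves them stochastically to the right.
Applied to a single edge, this remark proves positive association by induction.
Applied to all the edges which are not inside $r(G)$, it proves the theorem.

Proving association by conditioning on one variable is the classical method of
Harris \cite{H}. The device of using the inductive hypothesis to order the two
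conditional laws goes back to Fortuin, Kasteleyn and Ginibre \cite{FKG}; see
\cite{KW} for another induction of this kind. The association of extreme paths
is the counterpart, in the spirit of planar duality, of
\cite[Theorem 1.5]{BHK} and its directed version. Those results concern two
clusters conditioned to be disjoint, and are obtained in \cite{BHK} from the
four functions theorem or from the Markov chain. Flammant \cite{F} has recently
used a Harris type induction together with a related observation on rightmost
connections, for a different inequality under the unconditioned measure. The
point of the present note is that the classical induction survives the
conditioning on the existence of an open path, provided that the edge is taken
on an outermost path.

Section \ref{sec:bl} contains two elementary lemmas, the second of which is the
remark above. In Section \ref{sec:proof} we carry out the induction and deduce
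the theorem. Section \ref{sec:ext}, which is not needed for Theorem \ref{t1},
treats other models, including one for which the Markov chain proof is reported
in \cite{AG} not to seem to apply.

\section{Basic lemmas}\label{sec:bl}

From now on $\Gamma=\Gamma(A,B)$ is nonempty, and ``path'' means an element of
$\Gamma$. Let $E$ be the finite set of edges lying on paths. A configuration is
a subset $\omega$ of $E$, whose elements are the open edges, and $H$ is the set
of configurations which contain a path. We first recall why extreme paths
exist.

\begin{lemma}\label{l1}
Among the paths contained in a configuration $\omega\in H$ there are a leftmost
one $\gamma_\ell(\omega)$ and a rightmost one $\gamma_r(\omega)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
For two paths $\pi$ and $\pi'$, the difference $\pi(j)-\pi'(j)$ is even and
changes by at most $2$ at each step, so it cannot have strictly opposite signs
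on consecutive levels. Hence the pointwise minimum and maximum of $\pi$ and
$\pi'$ are paths, made of edges of $\pi$ and $\pi'$. Now take the minimum and
the maximum of the finitely many paths contained in $\omega$.
\end{proof}

On $H$ put $X=(\gamma_\ell,\gamma_r)$, and order $\Gamma\times\Gamma$
coordinatewise. For a probability measure $P$ on configurations with $P(H)>0$,
let
\[
M_P=\mbox{the law of $X$ under } P(\,\cdot\mid H).
\]
A probability measure $M$ on $\Gamma\times\Gamma$ is \emph{associated} if
$M(fg)\geq M(f)M(g)$ for all increasing $f$ and $g$. Replacing $f,g$ by $-f,-g$
shows that this property is unchanged when the order is reversed. In
particular, it is unchanged by the reflection $(x,y)\mapsto(-x,y)$, which
exchanges left and right.

Call a path \emph{possible} for $P$ if it is open with positive probability.
Almost surely, all open paths are possible. Call $D\subset E$ a \emph{left set}
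for $P$ if, for possible paths $\pi\leq\pi'$,
\[
\pi \mbox{ uses no edge of } D \quad\Longrightarrow\quad
\pi' \mbox{ uses no edge of } D.
\]

\begin{lemma}\label{l2}
Let $D$ be a left set for $P$, let $Q$ be the law of $\omega\setminus D$ under
$P$, and suppose that $Q(H)>0$. If $M_P$ is associated, then $M_P\leq M_Q$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $U$ be the set of paths lying to the right of some possible path which
avoids $D$. The indicator of $U$ is increasing, and a possible path belongs to
$U$ if and only if it avoids $D$. Let $K=\{\omega:\omega\setminus D\in H\}$ be
the event that some open path avoids $D$. We discard the null event that an
impossible path is open. Since $D$ is a left set, $K$ occurs exactly when
$\gamma_r$ exists and avoids $D$. Thus $K=H\cap\{\gamma_r\in U\}$, and for
$\omega\in K$,
\[
\gamma_r(\omega\setminus D)=\gamma_r(\omega),\qquad
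\gamma_\ell(\omega\setminus D)\geq\gamma_\ell(\omega),
\]
the inequality holding because $\gamma_\ell(\omega\setminus D)$ is open in
$\omega$. Therefore, for increasing $f$,
\[
M_Q(f)=\Ex_P[\,f(X(\omega\setminus D))\mid K\,]
\geq\Ex_P[\,f(X(\omega))\mid H\cap\{\gamma_r\in U\}\,]\geq M_P(f).
\]
The last step is the association of $M_P$, applied to $f$ and to the increasing
function $(\pi,\pi')\mapsto{\bf 1}_U(\pi')$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:proof}

For the sake of the induction, we let each edge have its own probability of
being open.

\begin{proposition}\label{p1}
Suppose that under $P$ the edges $e\in E$ are open independently, with
probabilities $p_e\in[0,1]$, and that $P(H)>0$. Then $M_P$ is associated.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p1}]
Call an edge $e$ \emph{random} if $0<p_e<1$. We use induction on the number of
random edges, for all $A$ and $B$ at once. The possible paths are those
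contained in $\{e:p_e>0\}$, so by Lemma \ref{l1} there are a leftmost possible
path $\alpha$ and a rightmost possible path $\beta$. If neither has a random
edge, both are almost surely open. Then $M_P$ is the point mass at
$(\alpha,\beta)$, which is associated. This includes the base of the induction.

Otherwise we may assume, by reflection, that $\alpha$ has a random edge $e$.
Let $P_1$ and $P_0$ be obtained from $P$ by changing $p_e$ to $1$ and to $0$,
and write $M_i=M_{P_i}$. We have $P_1(H)>0$. If $P_0(H)=0$, then $M_P=M_1$ and
the inductive hypothesis applies. If $P_0(H)>0$, then
\[
M_P=tM_1+(1-t)M_0,\qquad t=P(e\mbox{ is open}\mid H),
\]
and both $M_1$ and $M_0$ are associated by the inductive hypothesis.

The measures $P_1$ and $P$ have the same possible paths. If $\pi\leq\pi'$ are
two of them and $\pi'$ uses $e$, then so does $\pi$, because
$\alpha\leq\pi\leq\pi'$ and $\alpha$ uses $e$. Hence $\{e\}$ is a left set for
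$P_1$, and Lemma \ref{l2} gives $M_1\leq M_0$. So for increasing $f$ and $g$,
\begin{align*}
M_P(fg)&\geq t\,M_1(f)M_1(g)+(1-t)\,M_0(f)M_0(g)\\
&=M_P(f)M_P(g)+t(1-t)\big(M_0(f)-M_1(f)\big)\big(M_0(g)-M_1(g)\big)\\
&\geq M_P(f)M_P(g).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By reflection it is enough to treat $r(G)$. Let $P$ be the product measure with
$p_e=p$ for all $e$, and let $D$ be the set of edges of $E$ having an endpoint
outside $r(G)$. A path avoids $D$ if and only if it lies in $r(G)$, and in that
case every path to its right also lies in $r(G)$. So $D$ is a left set. The law
$Q$ of $\omega\setminus D$ satisfies $Q(H)>0$, since
$\Gamma_{r(G)}(A,B)\neq\emptyset$. Proposition \ref{p1} and Lemma \ref{l2} now
give $M_P\leq M_Q$. The marginals of $M_P$ are $\mu(A,B)$ and $\nu(A,B)$, and
those of $M_Q$ are $\mu_{r(G)}(A,B)$ and $\nu_{r(G)}(A,B)$, so both
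inequalities follow.
\end{proof}

\section{Generalizations and extensions of Theorem \ref{t1}}\label{sec:ext}

We now consider three variants proposed in \cite[Section 5]{AG}: unequal edge
probabilities, dependence between edges leaving the same site, and finite range
site percolation. In each case the nonemptiness hypotheses of Theorem \ref{t1}
are understood to say that the region in question contains a possible path. The
first variant has already been dealt with, since the proof above works for
arbitrary $p_e$.

For the second, Andjel and Gray rely on their inductive argument, remarking
that the Markov chain proof does not seem to allow negative correlations. Our
two lemmas make no use of independence, and the deduction of the theorem uses
it only through Proposition \ref{p1}. It therefore suffices to extend that
proposition, which we do by choosing the edge $e$ with a little more care.

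\begin{proposition}\label{p2}
Group the edges of $E$ according to their starting sites. Suppose that under
$P$ the groups are independent, with an arbitrary law within each group, and
that $P(H)>0$. Then $M_P$ is associated.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p2}]
Put $p_e=P(e\mbox{ is open})$. A path uses at most one edge of each group, so
the possible paths are again those contained in $\{e:p_e>0\}$. We run the same
induction, and as before we may assume that $\alpha$ has a random edge. Let $e$
be the \emph{last} random edge of $\alpha$, let $\mathbf z$ be its starting
site, and let $e'$ be the other edge leaving $\mathbf z$.

If $e'$ lies on no possible path, we may declare it closed. This changes
neither $M_P$ nor the possible paths, and creates no random edge. The edge $e$
is then independent of all the others, and the inductive step of Proposition
\ref{p1} applies as it stands.

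Suppose then that $e'$ lies on a possible path. That path is to the right of
$\alpha$, so $e$ is the left edge at $\mathbf z$ and $e'$ is the right one. Let
$P_{ij}$ be obtained from $P$ by fixing the states of $e$ and $e'$ to be $i$
and $j$, where $1$ means open and $0$ means closed. Every path possible for
$P_{ij}$ is possible for $P$, and so lies to the right of $\alpha$. Write
$M_{ij}=M_{P_{ij}}$ whenever $P_{ij}(H)>0$. These measures are associated by
the inductive hypothesis, and $M_P$ is a convex combination of them. We claim
that, with undefined terms omitted,
\begin{equation}\label{chain}
M_{10}\leq M_{11}\leq M_{01}\leq M_{00}.
\end{equation}

Under $P_{10}$ and $P_{11}$ the part of $\alpha$ after $\mathbf z$ is almost
surely open. An open path using $e'$ can thus be replaced by an open path to
its left which avoids $e'$, by following $\alpha$ from $\mathbf z$ on.
Consequently, opening $e'$ affects neither the occurrence of $H$ nor
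$\gamma_\ell$, and it can move $\gamma_r$ only to the right. This proves the
first inequality. It also gives the equality in
$P_{10}(H)=P_{11}(H)\geq P_{01}(H)\geq P_{00}(H)$, which shows that undefined
terms can occur only at the right end of \eqref{chain}.

The other two inequalities are instances of Lemma \ref{l2}. Indeed, $\{e\}$ is
a left set for $P_{11}$ as before. Also $\{e'\}$ is a left set for $P_{01}$: if
$\pi\leq\pi'$ are possible for $P_{01}$ and $\pi'$ uses $e'$, then
$\alpha\leq\pi\leq\pi'$ forces $\pi$ to visit $\mathbf z$, which it can leave
only by $e'$.

Finally, write $M_P=\sum_k t_kN_k$, where the $N_k$ are the terms of
\eqref{chain} in order. For increasing $f$ and $g$ we have
$M_P(fg)\geq\sum_k t_kN_k(f)N_k(g)$, and hence
\[
M_P(fg)-M_P(f)M_P(g)\geq\sum_{h<k}t_ht_k
\big(N_k(f)-N_h(f)\big)\big(N_k(g)-N_h(g)\big)\geq 0.\qedhere
\]
\end{proof}

We end with finite range site percolation. Fix integers $a\leq b$, take as
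sites all points of $\Z^2$ with nonnegative second coordinate, and let a path
be allowed any steps with $a\leq\pi(j+1)-\pi(j)\leq b$. The sites are open
independently, with arbitrary probabilities, and a path is open when all its
sites are. The pointwise minimum and maximum of two paths satisfy the same
bounds on their steps, and use only sites of those two paths. So Lemma \ref{l1}
holds when $E$ is the set of sites lying on paths. Lemma \ref{l2}, Proposition
\ref{p1} and their proofs then hold with ``site'' in place of ``edge''.
(Reflection changes $(a,b)$ to $(-b,-a)$, so all ranges are treated at once.)
Theorem \ref{t1} for this model follows on taking $D=E\setminus r(G)$.

\begin{thebibliography}{9}

\bibitem{AG} E.~D. Andjel and L.~F. Gray, Extreme paths in oriented
two-dimensional percolation, \emph{J. Appl. Probab.} {\bf 53} (2016), 369--380.
Section and theorem numbers refer to arXiv:1411.0956.

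\bibitem{BHK} J. van den Berg, O. H\"aggstr\"om and J. Kahn, Some conditional
correlation inequalities for percolation and related processes, \emph{Random
Structures Algorithms} {\bf 29} (2006), 417--435. Theorem numbers refer to
arXiv:math/0408176.

\bibitem{F} L. Flammant, A finite-graph conjecture related to $\theta(p_c)=0$
for Bernoulli bond percolation on $\Z^d$, arXiv:2609.03492 (2026).

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J. Ginibre, Correlation
inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} {\bf 22}
(1971), 89--103.

\bibitem{G} L.~F. Gray, Is the contact process dead?, in \emph{Mathematics of
Random Media}, Lectures in Appl. Math. {\bf 27}, Amer. Math. Soc., 1991,
19--29.

\bibitem{H} T.~E. Harris, A lower bound for the critical probability in a
certain percolation process, \emph{Proc. Cambridge Philos. Soc.} {\bf 56}
(1960), 13--20.

\bibitem{KW} J. Kahn and N. Weininger, Positive association in the fractional
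fuzzy Potts model, \emph{Ann. Probab.} {\bf 35} (2007), 2038--2043.

\end{thebibliography}

\end{document}
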